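\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\p}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\title[Random walks modified at first visits]
{A Chung--Fuchs test for random walks modified at first visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a process on $\Z^d$ whose step has an arbitrary law $P_2$ on the
first $M$ visits to a site, and a symmetric law $P_1\ne\delta_0$ on all later
visits. We prove that it is transient whenever the random walk with the
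symmetrized average of $P_1$ and $P_2$ as step law is transient. No moment,
regularity or ellipticity condition is needed. In particular the process is
transient as soon as the two laws together span three dimensions. The converse
holds under a monotonicity condition on the characteristic functions, and this
answers Benjamini's questions for the whole domain of normal attraction of the
Cauchy law. In general the converse fails: there are two symmetric laws on
$\Z$, all of whose mixtures are recurrent, for which the process is transient.
The proofs rest on the fact that the Green function of the process is the mean
Green function of a Markov chain in a stationary environment.
\end{abstract}
\maketitle

\section{Introduction}

Whether a random walk is recurrent can be read off from its characteristic
function. No comparable test is available once the walk behaves differently at
places which are new to it, and such processes have had to be treated one model
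at a time. For once reinforced random walk on $\Z^d$, transience at weak
reinforcement was obtained only recently, for $d\ge6$ in \cite{EK} and for
$d\ge4$ in \cite{CT}. The excited random walk of \cite{BW}, which has a drift at
first visits, is transient for $d\ge2$; see \cite{KZ} for a survey of its
variants. Our aim is to give a general test for processes which switch between
two step distributions.

We use the framework of Raimond and Schapira \cite{RS}. Let $P_1$ and $P_2$ be
probability distributions on $\Z^d$. The process $\{S_n\}$ starts at $0$. At time
$n$ an index $i(n+1)\in\{1,2\}$ is selected, and $S_{n+1}-S_n$ is then drawn from
$P_{i(n+1)}$, independently of everything else. By a \emph{rule} we mean an array
of labels $\iota(x,j)\in\{1,2\}$, $x\in\Z^d$, $j\ge1$, with the convention that
\[
i(n+1)=\iota(x,j)\quad\text{if $n$ is the time of the $j$-th visit to $x$.}
\]
The array may be random, and is then sampled before the process starts. It is
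\emph{stationary} if its law is invariant under the translations of $\Z^d$. Our
main concern is \emph{Benjamini's rule}: for a fixed integer $M\ge1$,
\begin{equation}\label{rule}
\iota(x,j)=2\ \text{ for }j\le M,\qquad \iota(x,j)=1\ \text{ for }j>M .
\end{equation}
We call the process \emph{recurrent} if a.s.\ it visits every site infinitely
often, and \emph{transient} if a.s.\ it visits every site finitely often.

Benjamini considered $d=M=1$, with $P_1$ the simple random walk step and $P_2$ a
symmetric law in the domain of normal attraction of the Cauchy law. He asked
whether $\{S_n\}$ is recurrent and whether $S_n/n\to0$ in probability. Both
answers were shown in \cite{RS} to be positive when $P_2$ is the law of the
first return of planar simple random walk to an axis. The coupling used there
depends on the exact form of $P_2$. Some use of the rule is unavoidable in
problems of this kind, since an adapted choice between two centered laws on $\Z$
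can produce a transient process \cite{DKL}.

Later work has concentrated on light tails. Peres, Popov and Sousi \cite{PPS}
proved transience in dimension $d\ge3$, for every adapted choice, when each of
the two laws is centered, is $d$-dimensional and has a moment of order larger
than two. Degenerate laws turned out to be harder. In the balanced excited walk
$M(d,d_1,d_2)$, where $d_1+d_2\ge d$, a first visit is followed by a simple
random walk step in the first $d_1$ coordinates, and a later visit by such a
step in the last $d_2$ coordinates. Transience was proved for $M(4,2,2)$ by
Benjamini, Kozma and Schapira \cite{BKS}, for $M(3,1,2)$ by Peres, Schapira and
Sousi \cite{PSS}, and for $M(3,2,1)$ by Peres and Qin \cite{PQ}. The cases
$d_1+d_2>d\ge3$ are settled in \cite{CPR,Q2}. In the plane, Qin \cite{Q1} proved
that $M(2,1,2)$ is recurrent.

To describe our results, let $\T^d=[-\pi,\pi]^d$, let $d\theta$ be its normalized
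Lebesgue measure and $|\theta|$ the supremum norm, and put
\[
\wh f(\theta)=\sum_x f(x)e^{i\theta\cdot x},\qquad
\psi_1=1-\wh P_1,\qquad \psi_2=1-\wh P_2 .
\]
By the Chung--Fuchs test (see \cite[\S8]{Sp}), a symmetric law $P$ is transient if
and only if $1/(1-\wh P)$ is integrable. \emph{Throughout the paper $P_1$ is
symmetric.} Our principal result is Theorem \ref{trans}. For Benjamini's rule,
with $P_1\neq\delta_0$ and with no assumption at all on $P_2$, it says that
\begin{equation}\label{CF}
\int_{\T^d}\frac{d\theta}{\psi_1(\theta)+\re\psi_2(\theta)}<\infty
\end{equation}
implies transience. Condition \eqref{CF} is automatic when the two laws together
span three dimensions. Thus one argument covers the excited walk and all the
balanced excited walks in dimension $d\ge3$, together with their heavy tailed
versions.

If both laws are symmetric and \eqref{CF} fails, then the expected number of
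returns to the origin is infinite (Theorem \ref{mean}). Theorem \ref{rec}
strengthens this to almost sure recurrence under a monotonicity condition on
$\psi_2/\psi_1$. For instance, if $P_1$ is the simple random walk step on $\Z$,
and $P_2$ is symmetric and either unimodal or attracted to a stable law, then
the process is recurrent if and only if $P_2$ is (Example \ref{exrec}). In
Section \ref{counter} we show that an extra condition is really needed: the
process can be transient although every mixture of $P_1$ and $P_2$ is recurrent.
Section \ref{wlln} contains the law of large numbers.

The method has two steps. First we use the stacks of Diaconis and Fulton
\cite{DF} and the cycle popping of Wilson \cite{W} to write the Green function of
$\{S_n\}$ as the mean Green function of a Markov chain, which uses $P_2$ on a
stationary random set and $P_1$ elsewhere. Then we analyze this chain through an
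identity which relies on the commutation of its two generators. This identity is
a nonlocal relative of the Miranda--Talenti identity for equations in
nondivergence form \cite{Ta}. A Fourier bound on a quadratic form, applied to the
visited set, also plays a role in \cite{Q1}. Our second step is limited to two
laws. Moreover, Theorem \ref{rec} requires $P_1$ to generate $\Z^d$, so it does
not cover the walk $M(2,1,1)$ studied in \cite{AHR}.

\section{Cycle popping method}

\subsection{Reduction to a Markov chain}\label{red}

It is convenient to kill the process. Fix $z\in[1/2,1)$ and two nonnegative
measures $Q_1,Q_2$ on $\Z^d$, with total masses $m_1,m_2\le z$ and with $Q_1$
symmetric. Except in Lemma \ref{boost} we shall take $Q_i=zP_i$.

Given the rule, let $\xi(x,j)$, $x\in\Z^d$, $j\ge1$, be independent
\emph{instructions}. If $\iota(x,j)=i$, then $\xi(x,j)$ equals $y\in\Z^d$ with
probability $Q_i(y)$, and equals a symbol $\dagger$ with probability $1-m_i$. On
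its $j$-th visit to $x$, the \emph{killed walk} reads $\xi(x,j)$. It dies if it
reads $\dagger$, and otherwise moves to $x+\xi(x,j)$. Its lifetime is a.s.\
finite. When $Q_i=zP_i$, the killed walk from $0$ is $\{S_n\}$ observed up to an
independent time $\zeta$ with $\pp\{\zeta\ge n\}=z^n$.

The same instructions define a killed walk from every starting point. Set
\[
\ell(x)=\text{number of visits to $x$ by the killed walk started at $x$},
\]
so that $\ell(x)\ge1$, and let $\sigma(x)=\iota(x,\ell(x))$. Consider the
sub-Markovian kernel and the Green function
\[
K(x,x+y)=Q_{\sigma(x)}(y),\qquad G=\sum_{n\ge0}K^n .
\]
Note that $\sum_yG(x,y)\le1/(1-z)$.

\begin{prop}\label{pop}
For every nonrandom rule, every $y\in\Z^d$ and every $j\ge1$,
\begin{equation}\label{key}
\pp\{\text{the killed walk from $0$ visits $y$ at least $j$ times}\}
=\E\big[G(0,y);\ \ell(y)=j\big].
\end{equation}
\end{prop}

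\begin{proof}
Let $\Lambda$ be a finite set containing $0$ and $y$, and stop all walks when they
leave $\Lambda$. View the instructions at each site of $\Lambda$ as a stack, of
which only the first is visible. If visible instructions form a directed cycle
in $\Lambda$, possibly of length one, we may \emph{pop} this cycle, that is,
remove these instructions and uncover the next ones. Almost surely each stack
contains a $\dagger$, so only finitely many pops are possible. Wilson's lemma
(\cite{W}; see also \cite[\S4.1]{LP}) states that if one pops until no cycle is
visible, then the set of removed instructions does not depend on the order of
the pops. Let $\ell_\Lambda(x)$ be the index of the instruction which is finally
visible at $x$, and let $\tau(x)$ be this instruction.

One admissible way to begin is to follow the killed walk from some $x\in\Lambda$,
popping each cycle at the moment it is closed. When the walk stops, the
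instructions along its loop erasure are visible, and they lead to $\dagger$ or
out of $\Lambda$. Hence they are never popped afterwards. This has two
consequences. First, $\ell_\Lambda(x)$ is the number of visits to $x$ made by the
stopped walk from $x$. Secondly, the stopped walk from $0$ dies on its $j$-th
visit to $y$ if and only if $\ell_\Lambda(y)=j$ and the path from $0$ which
follows $\tau$ ends with a $\dagger$ at $y$.

For $k\in\{1,2,\dots\}^\Lambda$, let $A_k$ be the event that some sequence of pops
removes exactly $k(x)-1$ instructions at each $x$. It depends only on the
$\xi(x,r)$ with $r<k(x)$. By Wilson's lemma, for every configuration $t$ without
cycles,
\[
\{\ell_\Lambda=k,\ \tau=t\}
=A_k\cap\{\xi(x,k(x))=t(x)\text{ for all }x\in\Lambda\}.
\]
The two events on the right are independent. So, given $\ell_\Lambda=k$, the
configuration $\tau$ is distributed as a family of independent instructions with
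labels $\iota(x,k(x))$, conditioned to contain no cycle. Call this law $\pi_k$.

Now apply the preceding two paragraphs to the rule in which \emph{all} labels at
$x$ equal $\iota(x,k(x))$. For that rule the final configuration has law $\pi_k$,
and the killed walk is a Markov chain. Write $G^k_\Lambda$ for its Green function
in $\Lambda$. Then the $\pi_k$-probability that the path from $0$ ends with a
$\dagger$ at $y$ is $(1-m_{\iota(y,k(y))})G^k_\Lambda(0,y)$. For the original rule
we conclude that
\[
\pp\{\text{the stopped walk from $0$ dies on its $j$-th visit to $y$}\}
=(1-m_{\iota(y,j)})\,\E\big[G^{\ell_\Lambda}_\Lambda(0,y);\ \ell_\Lambda(y)=j\big].
\]
The left hand side is $1-m_{\iota(y,j)}>0$ times the probability that this
$j$-th visit takes place. This is \eqref{key} in the set $\Lambda$.

Finally let $\Lambda\uparrow\Z^d$. Each killed walk has a finite trajectory, so
for every $x$ we have $\ell_\Lambda(x)=\ell(x)$ eventually. The weight of any
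fixed path in $G^{\ell_\Lambda}_\Lambda(0,y)$ is therefore eventually equal to its
weight in $G(0,y)$. It is always at most the product of $Q_1+Q_2$ over the steps
of the path, and the paths of length $n$ have total weight at most $z^n$. Hence
$G^{\ell_\Lambda}_\Lambda(0,y)\to G(0,y)$ a.s., and \eqref{key} follows by
bounded convergence.
\end{proof}

From now on the rule is stationary. Then $\sigma$ is a stationary field, being a
translation equivariant function of the labels and the instructions. Let
$g_i(y)$ be the expected number of instructions with label $i$ which the killed
walk from $0$ reads at $y$. If we condition on the rule, sum \eqref{key} over the
$j$ with $\iota(y,j)=i$, and then take expectations, we get
\begin{equation}\label{gi}
g_i(y)=\E\big[G(0,y);\ \sigma(y)=i\big].
\end{equation}
When $Q_i=zP_i$ we also have $g_i(y)=\sum_{n\ge0}z^n\,\pp\{S_n=y,\ i(n+1)=i\}$.

\subsection{An energy identity}\label{en}

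Put $F=\{x:\sigma(x)=2\}$ and, for $i=1,2$,
\[
L_if(x)=f(x)-\sum_yQ_i(y)f(x+y),\qquad \la_i=1-\wh Q_i .
\]
Since $|1-\la_i|<1$ and $Q_1$ is symmetric,
\begin{equation}\label{sector}
0<\la_1<2,\qquad 0<|\la_2|^2\le2\re\la_2 .
\end{equation}
When $Q_i=zP_i$ we have $\la_i=1-z+z\psi_i$.

Let $\omega$ stand for the labels and the instructions, and $\omega_x$ for the
same configuration seen from $x$. Fix $\theta\in\T^d$. A \emph{$\theta$-field} is
a random function of the form $\p(x)=e^{i\theta\cdot x}\Phi(\omega_x)$, with $\Phi$
square integrable. These fields form a Hilbert space for the product
\[
\langle\p,\p'\rangle=\E\big[\p(0)\overline{\p'(0)}\big].
\]
By stationarity the translations $T_y\p=\p(\cdot+y)$ are commuting unitary
operators on this space. So each $\p$ has a spectral measure $\rho_\p$, a finite
positive measure on $\T^d$ such that
$\langle T_y\p,\p\rangle=\int e^{i\eta\cdot y}\rho_\p(d\eta)$. The operator $L_i$
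acts with multiplier $\la_i(\eta)$. We define the \emph{energy} of $\p$ as
\[
\kE(\p)=\re\langle L_2\p,L_1\p\rangle=\int\la_1\,\re\la_2\,d\rho_\p\ \ge0 .
\]
The field $\chi(x)=e^{i\theta\cdot x}$ has norm one and is an eigenvector of every
$T_y$. Its orthogonal complement is thus translation invariant, whence
\begin{equation}\label{atom}
\rho_\p(\{\theta\})\ge|\langle\p,\chi\rangle|^2 .
\end{equation}

The field which interests us is
\begin{equation}\label{u}
u(x)=\sum_{y\in F}G(x,y)e^{i\theta\cdot y}.
\end{equation}
It is a bounded $\theta$-field, and $\langle u,\chi\rangle=\wh g_2(\theta)$ by
\eqref{gi}. The equation $u-Ku=\chi1_F$ reads
\begin{equation}\label{eq}
L_2u=\chi\ \text{ on }F,\qquad L_1u=0\ \text{ outside }F .
\end{equation}
Call a $\theta$-field $\p$ \emph{admissible} if a.s.\ $L_2\p=\chi$ on $F$.

\begin{lem}\label{energy}
For every $\theta\in\T^d$ the following statements hold.

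\noindent{\bf(a)} $\kE(u)=\la_1(\theta)\re\wh g_2(\theta)$.

\noindent{\bf(b)} $\re\wh g_2(\theta)\ge0$ and
$|\wh g_2(\theta)|\le1/\re\la_2(\theta)$.

\noindent{\bf(c)} If $\p$ is admissible, then
$\la_1(\theta)|\wh g_2(\theta)|\le4\|\p\|^2$.

\noindent{\bf(d)} If $Q_2$ is symmetric, then $\wh g_2(\theta)$ is real, and
$\la_1(\theta)\wh g_2(\theta)\le\kE(\p)$ for every admissible $\p$.
\end{lem}

\begin{proof}
Let $\p$ be admissible. By \eqref{eq}, at each site at least one of $L_2\p-\chi$
and $L_1u$ vanishes. These two fields are therefore orthogonal, and since $L_1$ is
self-adjoint,
\begin{equation}\label{orth}
\langle L_2\p,L_1u\rangle=\langle\chi,L_1u\rangle
=\la_1(\theta)\,\overline{\wh g_2(\theta)} .
\end{equation}
Taking $\p=u$ gives (a). Together with \eqref{atom}, part (a) yields
$\re\la_2(\theta)\,|\wh g_2(\theta)|^2\le\re\wh g_2(\theta)$, which proves (b).

By \eqref{orth} we have
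$\la_1(\theta)|\wh g_2(\theta)|\le\|\p\|\,\|L_2^*L_1u\|$. On the other hand,
\eqref{sector} and (a) give
\[
\|L_2^*L_1u\|^2=\int|\la_2|^2\la_1^2\,d\rho_u\le4\kE(u)
\le4\la_1(\theta)|\wh g_2(\theta)| .
\]
This proves (c).

If $Q_2$ is symmetric, then $L_1L_2$ is a positive operator. So \eqref{orth} with
$\p=u$ shows that $\wh g_2(\theta)$ is real. For a general admissible $\p$,
\eqref{orth} and the Cauchy--Schwarz inequality give
$\kE(u)\le\kE(\p)^{1/2}\kE(u)^{1/2}$, which is (d).
\end{proof}

For symmetric laws the lemma says that $g_1$ and $g_2$ are positive definite
functions. The first consequence is valid for all stationary rules: on average,
neither law is used at the origin more often than by its own random walk.

\begin{theo}\label{mean}
Let $P_1$ and $P_2$ be symmetric and let the rule be stationary. Denote by $V_i$
the number of $n\ge0$ with $S_n=0$ and $i(n+1)=i$. Then
\[
\E[V_i]\le\int\frac{d\theta}{\psi_i(\theta)}\quad(i=1,2),\qquad
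\E[V_1+V_2]\ge\int\frac{d\theta}{\max(\psi_1(\theta),\psi_2(\theta))}.
\]
\end{theo}

\begin{proof}
Take $Q_i=zP_i$. The two laws play the same role, so Lemma \ref{energy} gives
$0\le\wh g_i\le1/\la_i$ for $i=1,2$. Conditioning on the last step shows that
$\wh g_1+\wh g_2=1+z\wh P_1\wh g_1+z\wh P_2\wh g_2$, that is,
$\la_1\wh g_1+\la_2\wh g_2=1$. Hence $\wh g_1+\wh g_2\ge1/\max(\la_1,\la_2)$. As
$z\uparrow1$ we have $\int\wh g_i\,d\theta=g_i(0)\uparrow\E[V_i]$. The upper
bounds follow from $\la_i\ge z\psi_i$, and the lower bound from Fatou's lemma.
\end{proof}

\subsection{Transience properties and examples}

In the rest of the paper the rule is \eqref{rule}, and $Q_i=zP_i$ unless stated
otherwise. Thus
\[
F=\{x:\ell(x)\le M\},\qquad g_2(0)\le M .
\]

\begin{lem}\label{UI}
Assume that $P_1\ne\delta_0$, and that there is an integrable function $H$ on
$\T^d$ such that $|\wh g_2|\le H$ a.e.\ for all $z\in[1/2,1)$. Then $\{S_n\}$ is
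transient.
\end{lem}

\begin{proof}
Pick $a\ne0$ with $P_1(a)>0$ and fix $y\in\Z^d$. If $y$ is visited infinitely
often, then a.s.\ so are all the sites $y+ka$, $k\ge0$, by the conditional
Borel--Cantelli lemma. Moreover $\lim_{z\uparrow1}g_2(x)$ is at least the
probability that $x$ is ever visited. Fourier inversion now shows that, for every
$n$,
\[
\pp\{S_r=y\text{ infinitely often}\}
\le\lim_{z\uparrow1}\frac1n\sum_{k=0}^{n-1}g_2(y+ka)
\le\int H(\theta)\,\Big|\frac1n\sum_{k=0}^{n-1}e^{-ik\theta\cdot a}\Big|\,d\theta .
\]
The last integral tends to $0$ as $n\to\infty$, by dominated convergence.
\end{proof}

To use Lemma \ref{energy}(c) we need an admissible field whose norm stays bounded
as $z\uparrow1$. Such a field exists because short cycles of instructions occur
with positive density, and their sites lie outside $F$. Let us say that $P_2$
\emph{has a cycle} if there are distinct points $c_0=0,c_1,\dots,c_{m-1}$ such
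that, with $c_m=0$, we have $P_2(c_{r+1}-c_r)>0$ for $0\le r<m$. Write
$p_z=\pp\{0\in F\}$.

\begin{lem}\label{test}
Assume that $P_2$ has a cycle and is not a point mass. Then there is a bounded
function $\varepsilon:[0,1]\to[0,\infty)$, with $\varepsilon(p)\to0$ as $p\to0$,
such that
\[
\la_1(\theta)\,|\wh g_2(\theta)|\le\varepsilon(p_z)\qquad
\text{for all }\theta\in\T^d,\ z\in[1/2,1).
\]
\end{lem}

\begin{proof}
Let $B$ be the set of all $x$ such that $\xi(x+c_r,j)=c_{r+1}-c_r$ for all $r<m$
and $j\le M$. The killed walk from a point $x\in B$ goes $M$ times around the
translated cycle, so $\ell(x)>M$. Thus $B\cap F=\emptyset$. Also
$\pp\{x\in B\}\ge b$, for some $b>0$ which does not depend on $z\ge1/2$.

Let $\{Y_n\}$ be a random walk with step law $P_2$, independent of $\omega$, and
let $T=\inf\{n\ge0:Y_n\in B\}$. Define
\[
\p(x)=\E\Big[\sum_{n<T}z^n(\chi1_F)(Y_n)\ \Big|\ \omega,\ Y_0=x\Big].
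\]
This is a $\theta$-field. It satisfies $L_2\p=\chi1_F$ outside $B$, so it is
admissible. Take $Y_0=0$, and let $W\le T$ be the number of $n<T$ with $Y_n\in F$.
By stationarity $\pp\{Y_n\in F\}=p_z$. So, for every integer $k\ge0$,
\begin{equation}\label{W}
\|\p\|^2\le\E[W^2]\le k^3p_z+\E[T^2;\ T>k].
\end{equation}

It remains to bound the tail of $T$. As $P_2$ is not a point mass, the
Kolmogorov--Rogozin inequality \cite[Chapter III]{Pe} gives
$\sup_y\pp\{Y_n=y\}\le c/\sqrt n$. Given $N\ge1$, cut time into blocks of length
$n_0=\lceil4c^2N^2\rceil$. As long as $Y$ has visited fewer than $N$ sites, each
block leads it to a new site with conditional probability at least $1/2$. By
Hoeffding's inequality, $Y$ visits at least $N$ sites within $4N$ blocks, except
with probability at most $e^{-N/2}$. Among any $N$ sites one can select at least
$N/m^2$ sites $x$ for which the sets $x+\{c_0,\dots,c_{m-1}\}$ are disjoint, and
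the corresponding events $\{x\in B\}$ are independent. Hence
\[
\pp\{T>4Nn_0\}\le e^{-N/2}+(1-b)^{N/m^2}.
\]
Since $4Nn_0=O(N^3)$, we obtain $\E[T^3]\le C$ with $C$ independent of $z$. By
\eqref{W} and Lemma \ref{energy}(c) we may take
$\varepsilon(p)=4\inf_{k\ge0}\,\big(k^3p+C/(k+1)\big)$.
\end{proof}

\begin{theo}\label{trans}
Let $P_1\ne\delta_0$ be a symmetric law on $\Z^d$, let $P_2$ be any law on
$\Z^d$, and let $M\ge1$. If
\[
\int_{\T^d}\frac{d\theta}{\psi_1(\theta)+\re\psi_2(\theta)}<\infty,
\]
then the process which uses $P_2$ on the first $M$ visits to each site, and $P_1$
on all later visits, is transient.
\end{theo}

\begin{proof}
If $P_2$ has no cycle, then a path with steps in the support of $P_2$ never meets
itself, and the process visits each site at most once. This covers $P_2=\delta_a$
with $a\ne0$. If $P_2=\delta_0$, then the process is the random walk with step
law $P_1$, with $M$ pauses at each new site, and the hypothesis says that this
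walk is transient.

In all other cases Lemmas \ref{energy}(b) and \ref{test} show that
$(\la_1+\re\la_2)|\wh g_2|\le C$, with $C$ independent of $z$ and $\theta$. Hence
\[
|\wh g_2|\le\frac{2C}{\psi_1+\re\psi_2}\qquad\text{for all }z\in[1/2,1),
\]
and Lemma \ref{UI} applies.
\end{proof}

\begin{expl}\label{extrans}
Let $P_1\ne\delta_0$ be symmetric.

{\bf(a)} Condition \eqref{CF} says that the symmetric law
$\frac12P_1(x)+\frac14P_2(x)+\frac14P_2(-x)$ is transient. Every random walk whose
steps span a space of dimension at least three is transient \cite[\S8]{Sp}. So
\emph{the process is transient whenever the supports of $P_1$ and $P_2$ together
span a space of dimension at least three.} This includes, for $d\ge3$, the
excited walk of \cite{BW} and all the walks $M(d,d_1,d_2)$.

{\bf(b)} In any dimension, if $P_1$ is transient, then no choice of $P_2$ can make
the process recurrent. If $P_2$ is symmetric and transient, then no choice of
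$P_1$ can.

{\bf(c)} On $\Z^2$, let $P_1$ be the vertical simple random walk step. Let $P_2$
be a symmetric horizontal step with $\psi_2(\theta)\asymp|\theta_1|^\alpha$, where
$1\le\alpha<2$. Each law is recurrent on its own axis, but the process is
transient.
\end{expl}

\subsection{Recurrence properties and examples}

For recurrence we need a lower bound on the energy. The field $L_2u$ coincides
with the wave $\chi$ on $F$. If $F$ has positive density, this forces $L_2u$ to
oscillate over distances of order $1/|\theta|$, whatever the geometry of $F$ may
be.

\begin{theo}\label{rec}
Let $P_1$ be a symmetric law whose support generates $\Z^d$, let $P_2$ be any law
on $\Z^d$, and let $M\ge1$. Let $R:(0,\infty)\to[1,\infty)$ be nonincreasing and
such that $t^2R(t)$ is nondecreasing. Assume that
\begin{equation}\label{dom}
|\psi_2(\theta)|^2\le R(|\theta|)\,\psi_1(\theta)\,\re\psi_2(\theta)\qquad
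\text{for all }\theta\ne0,
\end{equation}
and that
\begin{equation}\label{div}
\int_{\T^d}\frac{d\theta}{R(|\theta|)\,\psi_1(\theta)}=\infty .
\end{equation}
Then the process with rule \eqref{rule} is recurrent.
\end{theo}

For symmetric $P_2$, condition \eqref{dom} simply reads
$\psi_2(\theta)\le R(|\theta|)\psi_1(\theta)$. Therefore, if $1+\psi_2/\psi_1$ is
comparable to a function $R(|\theta|)$ as in the theorem, then the process is
transient or recurrent according as \eqref{CF} holds or fails.

\begin{proof}
Let $p$ be the probability that $\{S_n\}$ visits $0$ at most $M$ times. The
variable $\ell(0)$ is distributed as the number of visits to $0$ up to time
$\zeta$, so $p_z\downarrow p$ as $z\uparrow1$. We first show that $p=0$.

Suppose that $p>0$. Take $\theta$ with $0<t:=|\theta|\le p/4$, and a coordinate
vector $e$ with $|\theta\cdot e|=t$. Put $N=\lfloor1/t\rfloor$, $f=L_2u$ and
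\[
A=\frac1{N^2}\sum_{0\le a,b<N}\E|f(ae)-f(be)|^2 .
\]

To bound $A$ from below, let $\nu$ be the number of integers $a\in[0,N)$ with
$ae\in F$. If $ae$ and $be$ are two of these points, then by \eqref{eq}
\[
|f(ae)-f(be)|^2=|e^{it(a-b)}-1|^2\ge t^2(a-b)^2/2 .
\]
For $\nu$ distinct integers, the sum of $(a-b)^2$ over all ordered pairs is at
least $\nu^2(\nu^2-1)/6\ge(\nu-1)_+^4/6$. Moreover
$\E[\nu]-1\ge pN-1\ge p/(2t)$. Jensen's inequality and $N\le1/t$ give
\begin{equation}\label{low}
A\ge\frac{t^4}{12}\Big(\frac p{2t}\Big)^4=\frac{p^4}{192}.
\end{equation}

To bound $A$ from above, note that the monotonicity properties of $R$ imply, for
$\eta\ne0$,
\[
\frac1{N^2}\sum_{0\le a,b<N}|e^{ia\eta\cdot e}-e^{ib\eta\cdot e}|^2
\le2\min\Big(1,\frac{|\eta|^2}{t^2}\Big)\le\frac{2R(t)}{R(|\eta|)}.
\]
The left hand side vanishes for $\eta=0$. By \eqref{dom} and the Cauchy--Schwarz
inequality we also have, at each $\eta\ne0$ and with $R=R(|\eta|)$,
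\[
|\la_2|^2\le\Big(1-z+z\sqrt{R\,\psi_1\re\psi_2}\Big)^2
\le(1-z+zR\psi_1)(1-z+z\re\psi_2)\le R\,\la_1\re\la_2 .
\]
Since $\rho_f=|\la_2|^2\rho_u$, the last two displays yield $A\le2R(t)\kE(u)$. In
view of \eqref{low} and Lemma \ref{energy}(a),
\[
\re\wh g_2(\theta)\ge\frac{p^4}{384\,R(|\theta|)\,\la_1(\theta)}\qquad
\text{for }0<|\theta|\le p/4 .
\]
For all other $\theta$ we have $\re\wh g_2(\theta)\ge0$. Consequently
\[
M\ge g_2(0)=\int\re\wh g_2\,d\theta
\ge\frac{p^4}{384}\int_{|\theta|\le p/4}\frac{d\theta}{R(|\theta|)\,\la_1(\theta)} .
\]
The function $\psi_1$ vanishes only at $0$, so the integral in \eqref{div}
diverges on every neighborhood of $0$. Fatou's lemma now gives a contradiction as
$z\uparrow1$. Thus $p=0$, that is, $p_z\to0$.

Next, $P_1$ is recurrent, by \eqref{div} and $R\ge1$. Given $C>0$, we can
therefore find a finite family of paths from $0$ to $0$ whose $P_1$-probabilities
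add up to at least $2C$. If $z$ is close to $1$ and these paths avoid $F$, then
$G(0,0)\ge C$. As $p_z\to0$, it follows that $G(0,0)\to\infty$ in probability. But
\eqref{key} shows that $\E[G(0,0);\ \ell(0)=j]\le1$, so $\pp\{\ell(0)=j\}\to0$ for
every fixed $j$. This means that $\{S_n\}$ a.s.\ visits $0$ infinitely often. The
same then holds for every site, because the support of $P_1$ generates $\Z^d$.
\end{proof}

In the next example and in Section \ref{counter} we write $U_L$ for the uniform
law on $\{-L,\dots,L\}$. There is an absolute constant $c_0\in(0,1)$ such that
\begin{equation}\label{unif}
c_0\min(1,L^2\theta^2)\le1-\wh U_L(\theta)\le\min(2,L^2\theta^2)\qquad
\text{for }|\theta|\le\pi .
\end{equation}

\begin{expl}\label{exrec}
{\bf(a)} \emph{Benjamini's problem.} Let $d=1$. Let $P_1$ be symmetric, with
finite variance and with support generating $\Z$, so that
$\psi_1(\theta)\asymp\theta^2$. Let $P_2\ne\delta_0$ be symmetric, and let $X$ have
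law $P_2$. Since $\psi_2(\theta)\le2\E[(\theta X)^2\wedge1]$, we can take
$R(t)=C(1+\E[X^2\wedge t^{-2}])$ in Theorem \ref{rec}. The process is thus
recurrent if
\begin{equation}\label{shepp}
\int_0^1\frac{dt}{\E[(tX)^2\wedge1]}=\infty .
\end{equation}
For ordinary random walks this is Shepp's test \cite{Sh}. It is satisfied when
$\pp\{|X|>x\}=O(1/x)$, and in particular throughout the domain of normal
attraction of the Cauchy law. This answers Benjamini's first question.

Suppose that $\psi_2(t)\ge c\,\E[(tX)^2\wedge1]$ for small $t$. This holds if
$P_2$ is unimodal, by \eqref{unif}, since $P_2$ is then a mixture of the $U_L$. It
also holds if $P_2$ is in the domain of attraction of a stable law
\cite[XVII.5]{F}. In these cases \eqref{shepp} is equivalent to the recurrence of
$P_2$. Together with Example \ref{extrans}(b), this shows that \emph{the process
is recurrent if $P_2$ is recurrent, and transient if $P_2$ is transient.}

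{\bf(b)} Let both laws be symmetric, with $\psi_i(\theta)\asymp|\theta|^{\alpha_i}$
on $\T^d$ and $0<\alpha_i\le2$. Taking $R(t)=C(1+t^{-(\alpha_1-\alpha_2)_+})$, we
find that the process is recurrent if $d\le\min(\alpha_1,\alpha_2)$. It is
transient otherwise, by Theorem \ref{trans}.

{\bf(c)} Let both laws be symmetric, with $\psi_2\le C\psi_1$ and with the support
of $P_1$ generating $\Z^d$. Then $R$ can be taken constant, and the process has
the same type as $P_1$, however irregular this law is. The recurrence of
$M(2,1,2)$, proved in \cite{Q1}, is a special case.
\end{expl}

\section{A transient process with recurrent mixtures}\label{counter}

Theorems \ref{mean} and \ref{rec} suggest that \eqref{CF} might be necessary for
transience when both laws are symmetric. This is not so.

\begin{theo}\label{cex}
There are symmetric laws $P_1$ and $P_2$ on $\Z$, both charging $\pm1$, such that
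$aP_1+(1-a)P_2$ is recurrent for every $a\in[0,1]$, while the process which uses
$P_2$ at first visits and $P_1$ at later visits is transient.
\end{theo}

The mechanism is the following. From time to time the process fills an interval,
and it then makes a very large number of $P_1$-steps without seeing many new
sites. Counted per new site, the long jumps of $P_1$ are therefore much more
frequent than they are in any mixture.

We take $M=1$ and
\[
P_1=\gamma_0U_1+\sum_{j\ge1}\gamma_jU_{D_j},\qquad
P_2=\alpha_0U_1+\sum_{j\ge1}\big(\alpha_jU_{A_j}+\beta_jU_{B_j}\big),
\]
where $\alpha_0$ and $\gamma_0$ make the total masses equal to one. The other
parameters are defined by induction, starting from $\alpha_1=1/8$ and $D_0=1$.
Given $\alpha_j$ and $D_{j-1}$, we choose a large integer $A_j$ and set
\begin{gather*}
s_j=\alpha_jA_j^2,\qquad \beta_j=4^j/s_j,\qquad \gamma_j=s_j^{-3/2},\qquad
\alpha_{j+1}=\gamma_j/2,\qquad q_j=\exp(-2000\cdot4^j),\\
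N_j=\lceil400s_j\rceil,\qquad B_j=\lceil2^jN_j/q_j\rceil,\qquad
D_j=B_j+\lceil2^{j+1}/\alpha_{j+1}\rceil .
\end{gather*}
When $s_j\ge1$ we have $\beta_jB_j^2\le C_js_j$, with a constant $C_j$ which
depends only on $j$. We take $A_j\ge1/\alpha_j$ so large that
\begin{equation}\label{large}
\begin{gathered}
s_j\ge D_{j-1}^2,\qquad \beta_j\le\alpha_j/2,\qquad \gamma_j\le\beta_j/2,\\
25\lceil1/\gamma_j\rceil D_{j-1}^2\le N_j^2/8,\qquad s_j^{1/4}\ge j(C_j+7).
\end{gathered}
\end{equation}
Each of the weights $\alpha_1,\beta_1,\gamma_1,\alpha_2,\beta_2,\dots$ is then at
most half of the preceding one, so $\alpha_0,\gamma_0\ge3/4$. We also have
$\max(D_{j-1},A_j)\le B_j\le D_j$.

Fix $j\ge1$, and record with each step the component of the mixture from which it
was drawn. Call a $P_1$-step \emph{long} if it comes from some $U_{D_k}$ with
$k\ge j$. Call a $P_2$-step \emph{long} if it comes from some $U_{B_k}$ with
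$k\ge j$, or from some $U_{A_k}$ with $k>j$. All other steps are \emph{short}.

\begin{lem}\label{wait}
Let $Z$ be the number of $P_2$-steps which $\{S_n\}$ makes before its first long
$P_1$-step. Then $\E[Z]\le N_j/q_j$.
\end{lem}

\begin{proof}
As in \cite{RS}, construct the process from two independent i.i.d.\ sequences,
one for each law, whose terms are used in order. At a stopping time the unused
terms form two such sequences again, independent of the past. Write $N=N_j$, and
consider the following two independent events for the unused terms.

The first event is that the next $N$ terms with law $P_2$ are short, and that
their partial sums stay in $[-N/5,N/5]$. A term is long with probability at most
$2\beta_j$. Given that it is short, it is symmetric with variance at most
$2(s_j+D_{j-1}^2)\le4s_j$. By Kolmogorov's inequality the event has probability at
least
\[
(1-2\beta_j)^N\Big(1-\frac{100s_j}N\Big)\ge\frac34\exp(-1604\cdot4^j).
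\]

The second event is that one of the next $\lceil1/\gamma_j\rceil$ terms with law
$P_1$ is long, and that the partial sums before the first long term stay in
$[-N/5,N/5]$. Apply Kolmogorov's inequality to the sequence in which long terms
are replaced by $0$. By \eqref{large} the event has probability at least
$1-e^{-1}-1/8\ge1/2$.

So both events occur with probability at least $q_j$. In that case the process
cannot make $N$ further $P_2$-steps before its next long $P_1$-step. Indeed these
steps would start from $N$ distinct sites, all within distance $2N/5$ of the
current position, and $4N/5+1<N$. Using this at the times when $0,N,2N,\dots$
steps with law $P_2$ have been completed, we get $\pp\{Z\ge kN\}\le(1-q_j)^k$ for
all $k\ge0$. The lemma follows.
\end{proof}

\begin{lem}\label{boost}
For $1/D_j\le|\theta|\le\pi$ and $z\in[1/2,1)$ we have
$0\le\wh g_2(\theta)\le2N_j/(c_0q_j)$.
\end{lem}

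\begin{proof}
Write $P_1=P^{\rm s}+P^{\rm l}$ for the decomposition into short and long steps,
and let $\gamma$ be the mass of $P^{\rm l}$. Let $\omega$ also record which
instructions are long. Replace every long instruction with label $1$ by $\dagger$.
This produces the system of Section \ref{red} with $Q_1'=zP^{\rm s}$ and
$Q_2'=zP_2$, on the same probability space. We mark its objects with a prime.

Each primed killed walk is an initial piece of the corresponding unprimed one. So
$\ell'\le\ell$ and $F\subset F'$. By \eqref{eq}, the field $u'$ is therefore
admissible for the unprimed system.

Now $\la_1=\la_1'-z\wh{P^{\rm l}}$ and $\la_1'\ge z\gamma$. It follows that
$\la_1\le2\la_1'$ everywhere, so that $\kE\le2\kE'$. For $|\theta|\ge1/D_j$,
\eqref{unif} gives $\wh{P^{\rm l}}(\theta)\le(1-c_0)\gamma$, whence
$\la_1(\theta)\ge c_0\la_1'(\theta)$. For such $\theta$, parts (d) and (a) of Lemma
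\ref{energy} give
\[
\la_1(\theta)\,\wh g_2(\theta)\le\kE(u')\le2\kE'(u')
=2\la_1'(\theta)\,\wh{g_2'}(\theta)
\le\frac2{c_0}\,\la_1(\theta)\sum_yg_2'(y).
\]
The last sum is the expected number of instructions with label $2$ read by the
primed killed walk from $0$. It is at most $\E[Z]$, and Lemma \ref{wait} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}]
We bound the even function $\wh g_2\ge0$ uniformly in $z$. On $[1,\pi]$ it is at
most $2/\psi_2$, which is bounded there. The interval $(0,1]$ is covered by the
intervals $[1/B_j,1/D_{j-1}]$ and $[1/D_j,1/B_j]$, $j\ge1$.

On $[1/B_j,1/D_{j-1}]$, Lemma \ref{energy}(b) and \eqref{unif} give
\[
\wh g_2(\theta)\le\frac2{\psi_2(\theta)}
\le\frac2{c_0}\Big(\frac1{\alpha_j}+\frac1{s_j\theta^2+\beta_j}\Big).
\]
The integral of the right hand side over this interval is at most a constant
times
\[
\frac1{\alpha_jD_{j-1}}+\frac1{\sqrt{s_j\beta_j}}=O(2^{-j}).
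\]
On $[1/D_j,1/B_j]$ we use the bound of Lemma \ref{boost}. Its integral is at most
a constant times $N_j/(q_jB_j)\le2^{-j}$. Thus $\wh g_2$ has an integrable
majorant, and the process is transient by Lemma \ref{UI}.

On the other hand, by \eqref{unif} and \eqref{large}, for $|\theta|\le s_j^{-5/4}$,
\[
\psi_1(\theta)+\psi_2(\theta)
\le\big(2D_{j-1}^2+s_j+\beta_jB_j^2\big)\theta^2+4\gamma_j
\le(C_j+7)s_j^{-3/2}.
\]
Hence, for every $j$,
\[
\int\frac{d\theta}{\psi_1+\psi_2}\ge\frac{s_j^{1/4}}{\pi(C_j+7)}\ge\frac j\pi .
\]
The integral is infinite. Since $a\psi_1+(1-a)\psi_2\le\psi_1+\psi_2$, every mixture
is recurrent.
\end{proof}

\section{A weak law of large numbers}\label{wlln}

Lemma \ref{test}, taken at $\theta=0$, also settles Benjamini's second question.

\begin{theo}
Let $P_1$ be a symmetric law with finite variance whose support generates $\Z$.
Let $P_2\ne\delta_0$ be a symmetric law on $\Z$ with $P_2\{y:|y|>x\}=O(1/x)$. Then,
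for the rule \eqref{rule},
\[
\frac1n\max_{k\le n}|S_k|\to0\quad\text{in probability.}
\]
\end{theo}

\begin{proof}
The process is recurrent by Example \ref{exrec}(a), so $p_z\to0$ as $z\uparrow1$.
Lemma \ref{test} with $\theta=0$ gives
\[
(1-z)\sum_{k\ge0}z^k\,\pp\{i(k+1)=2\}\le\varepsilon(p_z)\to0 .
\]
Let $J_n$ be the number of $P_2$-steps among the first $n$ steps. Taking $z=1-1/n$
we obtain $\E[J_n]=o(n)$.

We finish as in \cite{RS}. Construct the process from two i.i.d.\ sequences, and
let $\Sigma_1(k)$ and $\Sigma_2(k)$ be their partial sums. For $a>0$, on the event
$\{J_n\le an\}$,
\[
\max_{k\le n}|S_k|\le\max_{k\le n}|\Sigma_1(k)|+\max_{k\le an}|\Sigma_2(k)| .
\]
The first maximum is a.s.\ $o(n)$. Let $X$ have law $P_2$. Truncation at $n$ and
Kolmogorov's inequality show that the second maximum exceeds $\delta n$ with
probability at most
\[
an\,\pp\{|X|>n\}+\frac{an\,\E[X^2;\ |X|\le n]}{\delta^2n^2}\le Ca(1+\delta^{-2}).
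\]
Let $n\to\infty$ and then $a\to0$.
\end{proof}

\end{document}
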